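\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\eps{\varepsilon}
\newcommand\epsup{\varepsilon_{\rm upper}}
\newcommand\PP{\mathbb P}
\newcommand\OO{\mathcal O}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\title{Seshadri fibrations via B\'ezout's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short self-contained proof of the theorem of Syzdek and Szemberg
\cite{SS1} that a surface with a small Seshadri constant at $r\geq2$ very
general points is fibered by Seshadri curves. The optimal bound comes from
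intersecting two curves. We also shorten their characterization of the cubic
surface.
\end{abstract}

\section{Introduction}

Demailly's Seshadri constants \cite{Dem} measure the positivity of a line
bundle near given points. Nakamaye \cite{Nak} found that a surface carries a
fibration as soon as the constant at a very general point is small enough.
Hwang and Keum \cite{HK} proved that any value below $\sqrt{3/4}$ times the
natural upper bound is small enough, and Szemberg and Tutaj-Gasi\'nska
\cite{ST} showed with the cubic surface that this factor is sharp. Syzdek and
Szemberg \cite{SS1} proved that the cubic is the only such example, and
established the fibration theorem for $r\geq2$ points, with the optimal factor
$\sqrt{(r-1)/r}$.

Their proof of the latter theorem is an induction on $r$ with five cases. It
uses the existence of Seshadri curves \cite{CP}, the Hwang--Keum theorem, a
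numerical lemma of K\"uchle \cite{Kue}, and Xu's deformation-theoretic
inequality $C^2\geq\sum m_i^2-m_j$ for a curve with multiplicities $m_i>0$ at
very general points. Xu \cite{Xu94} had obtained the same factor for $\PP^2$
from this inequality. The closest later work is that of Hanumanthu and
Mukhopadhyay \cite[Theorem 2.1]{HM}. They prove, without induction, a stronger
bound for curves which are singular at one of the points, and the fibration
theorem can be deduced from it. They use Xu's inequality, another numerical
lemma, and, in an exceptional case, a refinement of Xu's inequality by the
gonality, cf.\ \cite{KSS}.

Our observation is that the cruder estimate $C^2\geq\sum m_i^2-m_j^2$ already
gives the optimal factor. It is just B\'ezout's inequality for two curves
which share all but one of the points. Since it is homogeneous in the
multiplicities, Cauchy--Schwarz disposes at once of every curve through two or
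more of the points. For a curve through a single point we need only the
inequality $C^2\geq m(m-1)$ of Ein and Lazarsfeld \cite{EL} and the classical
fact that a moving curve with $C^2=0$ gives a fibration. Both are ingredients
of the earlier proofs too, and we prove both. Xu's inequality, the numerical
lemmas, the Hwang--Keum theorem and the induction are not used, and the
existence of a Seshadri curve comes out of the argument.

The main result is Theorem \ref{multi}; its proof depends on Section
\ref{prelim} alone. In Section \ref{single} we recover the single point
results of \cite{HK} and \cite{SS1} from the same lemmas.

\section{Preliminaries and three lemmas}\label{prelim}

Throughout, $X$ is a smooth complex projective surface and $L$ is a nef and
big line bundle on $X$, for instance an ample one. A \emph{curve} is reduced
and irreducible, and $\equiv$ denotes numerical equivalence.

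\begin{definition}
Let $P=(P_1,\dots,P_r)$ be a tuple of $r\geq 1$ distinct points of $X$. The
\emph{quotient} of a curve $C$ containing at least one of them is
$L.C/\sum\mult_{P_i}C$. The \emph{Seshadri constant} $\eps(L;P)$ is the
infimum of these quotients, and a curve attaining it is a \emph{Seshadri
curve}. We write $\eps(L;r)$ for the value at a very general $P$, and put
$\epsup(L;r)=\sqrt{L^2/r}$.
\end{definition}

We make the words ``very general'' precise. The curves in a given numerical
class have the same Hilbert polynomial and form a quasi-projective open
subscheme $H$ of the Hilbert scheme of $X$. For integers $m_1,\dots,m_r\geq0$
the set
$$
V=\{(D,Q_1,\dots,Q_r)\in H\times X^r:\ \mult_{Q_i}D=m_i\text{ for all }i\}
$$
is locally closed. Its image $W\subset X^r$ is constructible, so the boundary
of $W$ in the Zariski topology is a proper closed subset of $X^r$. There are
countably many sets $W$, and we require a very general tuple to avoid all
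their boundaries. Thus
\begin{equation}\label{open}
\text{\emph{if $W$ contains a very general tuple, it contains a Zariski
neighborhood of it.}}
\end{equation}
Such a $W$ is dense, and so contains every very general tuple. In particular
$\eps(L;r)$ is well defined.

In the three lemmas below, $P$ is very general, $C$ is a curve,
$m_i=\mult_{P_i}C$, and $j$ is an index with $m_j>0$. The letters $H,V,W$
refer to the class of $C$ and to these multiplicities.

The first lemma rests on the classical device of moving a point off a curve.
In \cite[\S2.3]{SS2} it is used, with all multiplicities equal to $1$, to
separate points.

\begin{lemma}\label{bezout}
We have $C^2\geq\sum_{i\neq j}m_i^2$.
\end{lemma}

\begin{proof}
By \eqref{open} we can replace $P_j$ by a point $Q\notin C$, keep the other
points, and stay in $W$. This gives a curve $D\equiv C$ through $Q$ with
$\mult_{P_i}D=m_i$ for $i\neq j$. As $D\neq C$, we get
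$C^2=C.D\geq\sum_{i\neq j}m_i^2$.
\end{proof}

The second lemma, and the method of its proof, are due to Ein and Lazarsfeld
\cite{EL}.

\begin{lemma}\label{derivative}
With $m=m_j$ we have $C^2\geq m(m-1)$.
\end{lemma}

\begin{proof}
The projection of $V$ to the $j$-th factor $X$ is dominant by \eqref{open}.
By generic smoothness it has a holomorphic section over some coordinate ball
$\Delta\subset X$, with center $0$. So we have a family of curves
$C_y\equiv C$, $y\in\Delta$, with $\mult_yC_y=m$. Put $D=C_0$, and let
$g(z,y)$ run over local equations of the family in $X\times\Delta$. Since
$\partial(ug)=u\,\partial g$ along $g=0$, the restrictions to $D$ of the
functions $\frac{\partial g}{\partial y_k}(z,0)$ glue to a section $\sigma_k$
of $\OO_D(D)$, for $k=1,2$.

Near $z=y=0$ we can write
$g(z,y)=\sum_{|\alpha|\geq m}a_\alpha(y)(z-y)^\alpha$. Let $h\neq0$ be the
degree $m$ part of $g(z,0)$. Then
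$$
\frac{\partial g}{\partial y_k}(z,0)
=-\frac{\partial h}{\partial z_k}+(\text{terms of order}\geq m).
$$
For some $k$ this has order exactly $m-1$, so it is not a multiple of
$g(z,0)$, and $\sigma_k\neq0$. The zero scheme of $\sigma_k$ is therefore
finite, of length $D^2=C^2$. Its length at $0$ is the intersection number of
two germs of orders $m$ and $m-1$, which is at least $m(m-1)$.
\end{proof}

The third lemma is classical.

\begin{lemma}\label{fibration}
If $C^2=0$, then there is a morphism $f:X\to B$ onto a smooth projective
curve whose general fiber is a curve numerically equivalent to $C$.
\end{lemma}

\begin{proof}
By \eqref{open} the curves in $H$ cover a dense subset of $X$. So $H$ is
infinite, and it contains a smooth locally closed curve $B_0$. Let $B$ be the
smooth completion of $B_0$, and let $\Gamma\subset X\times B$ be the closure
of the family $(C_b)_{b\in B_0}$; it is an integral surface. The curves $C_b$
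are pairwise disjoint, because $C^2=0$. Hence the projection $\Gamma\to X$ is
injective on the part of $\Gamma$ over $B_0$. As $B\setminus B_0$ is finite,
this projection is finite and birational. Since $X$ is normal, it is an
isomorphism, and we take for $f$ the map $X\cong\Gamma\to B$.
\end{proof}

\section{Single point constants and the cubic surface}\label{single}

This section is not needed for the main theorem. We first use both sections
$\sigma_1,\sigma_2$ to sharpen Lemma \ref{derivative}. The inequality is due
to Xu \cite{Xu95}, and the argument with two sections comes from \cite{SS1};
see also \cite[Theorem A]{KSS}.

\begin{lemma}\label{two}
Let $C$ be a curve of multiplicity $m\geq2$ at a very general point. Then
$C^2\geq m(m-1)+1$. If equality holds, then $C$ is numerically equivalent to a
rational curve of arithmetic genus $m(m-1)/2$.
\end{lemma}

\begin{proof}
We keep the notation of the proof of Lemma \ref{derivative}. A curve has
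finitely many singular points, so the map $\Delta\to H$, $y\mapsto C_y$, has
finite fibers. It is thus an immersion at some point, which we take as the
center $0$. Its differential sends $\partial/\partial y_k$ to
$\sigma_k\in H^0(\OO_D(D))=T_DH$, so $\sigma_1$ and $\sigma_2$ are independent.

Let $\pi$ be the blowing up of $0$, with exceptional curve $E$, and let $D'$
be the proper transform of $D$. Near $0$ both sections are restrictions of
functions of order $\geq m-1$. So they give independent sections of
$\OO_{D'}(\pi^*D-(m-1)E)$, and the degree $C^2-m(m-1)$ of this bundle is
positive. If the degree is $1$, then each section has a single zero, these
zeros are different, and we obtain a morphism $D'\to\PP^1$ of degree $1$. Then
$D'\cong\PP^1$ and $p_a(D)=m(m-1)/2$.
\end{proof}

The next statement contains \cite[Theorem 2]{HK} and \cite[Theorem 3.2]{SS1}.
In its proof one exact sequence replaces the separation of points and tangent
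vectors carried out in \cite{SS1}.

\begin{theorem}\label{cubic}
Let $L$ be ample with $\eps(L;1)<\sqrt{7/9}\cdot\epsup(L;1)$, and suppose that
$X$ is not fibered by Seshadri curves. Then $X$ has a birational morphism onto
a normal cubic surface in $\PP^3$, and
$$
\eps(L;1)\geq\sqrt{\frac34}\cdot\epsup(L;1).
$$
If equality holds, then $X$ is a smooth cubic and $L=\OO_X(k)$ for some
$k\geq1$.
\end{theorem}

\begin{proof}
Let $C$ be any curve with quotient below $\sqrt{7L^2/9}$ at a very general
point, and let $m$ be its multiplicity there. The Hodge Index Theorem gives
$C^2<\frac79m^2$. Since $m^2-m+1\geq\frac79m^2$ for $m\geq3$, Lemma \ref{two}
forces $m\leq2$. All such quotients thus lie in $\frac12\mathbb Z$, and we may
choose $C$ to be a Seshadri curve. If $m=1$, then $C^2=0$ by Lemma
\ref{derivative}, and Lemma \ref{fibration} yields a fibration by Seshadri
curves. Hence $m=2$ and $3\leq C^2<\frac{28}9$. By Lemma \ref{two} we have
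$C\equiv D$ for a rational curve $D$ with $D^2=3$ and $p_a(D)=1$. The Hodge
Index Theorem now gives
\begin{equation}\label{hodge}
\eps(L;1)^2=\tfrac14(L.D)^2\geq\tfrac34L^2 .
\end{equation}

The Albanese map of $X$ contracts $D$. Since $D^2>0$, the pullback of an ample
class is numerically trivial, again by the Hodge Index Theorem. So this map is
constant, $H^1(\OO_X)=0$, and the sequence
$$
0\to H^0(\OO_X)\to H^0(\OO_X(D))\to H^0(\OO_D(D))\to0
$$
is exact. A line bundle of degree $3$ on a curve of arithmetic genus $1$ is
globally generated and has $h^0=3$. Therefore $|D|$ defines a morphism
$\varphi$ from $X$ onto a non-degenerate surface $S\subset\PP^3$. From
$\deg\varphi\cdot\deg S=3$ we see that $\varphi$ is birational and $S$ is a
cubic. A general plane section of $S$ is birational to a smooth member of
$|D|$. It is thus a plane cubic of geometric genus $1$, hence smooth. So the
hypersurface $S$ has isolated singularities and is normal.

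If equality holds in \eqref{hodge}, then $L\equiv kD$ for a rational $k>0$. So
$D$ is ample and $\varphi$ is finite, hence an isomorphism. Intersecting with
a line shows that $k$ is an integer, and on a smooth cubic numerical and
linear equivalence agree.
\end{proof}

\begin{remark}
Theorem 3.2 and Corollary 3.3 of \cite{SS1} are stated with $L=\OO_X(1)$.
Multiples must be allowed, since the hypotheses are invariant under scaling.
For the factor $\sqrt{7/9}$ one must also allow birational morphisms. Indeed,
blow up a point of a smooth cubic, let $A$ be the pullback of the hyperplane
class, and put $L=5A-E$. Tangent plane sections give
$\eps(L;1)\leq\frac{15}2<\sqrt{7L^2/9}$, as $L^2=74$. But $A-E$ is nef, so a
general fiber $F$ of any fibration has $L.F\geq4A.F\geq8$.
\end{remark}

\section{Multiple point constants and fibrations}

We come to the main result. It is \cite[Theorem 4.1]{SS1}, in the form for nef
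and big bundles stated in \cite{SS2}.

\begin{theorem}[Syzdek--Szemberg]\label{multi}
Let $r\geq2$ and suppose that
\begin{equation}\label{small}
\eps(L;r)<\sqrt{\frac{r-1}r}\cdot\epsup(L;r).
\end{equation}
Then $X$ has a fibration $f:X\to B$ over a curve with the following property:
for very general $P=(P_1,\dots,P_r)$, each of the fibers $f^{-1}(f(P_i))$ is a
Seshadri curve for $P$. For no $r$ can the factor $\sqrt{(r-1)/r}$ be
increased.
\end{theorem}

\begin{proof}
Fix a very general $P$. Let $C$ be any curve whose quotient is below the right
hand side of \eqref{small}; by assumption there is one. Put
$m_i=\mult_{P_i}C$ and $M=\sum m_i$, and let $s$ be the number of indices $j$
with $m_j>0$. We average Lemma \ref{bezout} over these indices, and apply
Cauchy--Schwarz on the left and the Hodge Index Theorem on the right:
$$
\frac{s-1}{s^2}\,M^2\ \leq\ \frac{s-1}s\sum m_i^2\ \leq\ C^2\ \leq\
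\frac{(L.C)^2}{L^2}\ <\ \frac{r-1}{r^2}\,M^2 .
$$
The function $(t-1)/t^2$ decreases for $t\geq2$, and $s\leq r$. Hence $s=1$,
and $0\leq C^2<M^2/4$. Now Lemma \ref{derivative} gives $M(M-1)<M^2/4$, so
$M=1$ and $C^2=0$.

In particular every quotient below the bound is a non-negative integer. So the
infimum is attained, and we may choose $C$ with $L.C=\eps(L;r)$. Let $f$ be
the fibration given by Lemma \ref{fibration}. For a very general tuple, the
fiber through any of its points is a curve $F\equiv C$. Its quotient is at
most $L.F=\eps(L;r)$, so it is a Seshadri curve.

The last assertion follows from the example below.
\end{proof}

\begin{example}
We use the surfaces of \cite[Example 4.2]{SS1}. Let $X\subset\PP^r$ be the
plane if $r=2$, and the scroll $\PP(\OO_{\PP^1}(1)\oplus\OO_{\PP^1}(r-2))$ if
$r\geq3$. For $L=\OO_X(1)$ we have $L^2=r-1$. Any $r$ points lie on a
hyperplane section, and one of its components has quotient at most $(r-1)/r$.
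Thus
$$
\eps(L;r)\leq\frac{r-1}r=\sqrt{\frac{r-1}r}\cdot\epsup(L;r)<1 .
$$
For any fibration of $X$, very general points lie on distinct smooth fibers,
whose quotients are positive integers. So these fibers are not Seshadri
curves. The conclusion of Theorem \ref{multi} therefore fails already if one
allows equality in \eqref{small}.
\end{example}

\begin{remark}
Lemma \ref{bezout} holds in every characteristic, but the theorem does not. So
a step special to characteristic zero, such as Lemma \ref{derivative}, is
unavoidable. Consider the surface $\sum z_i^{p+1}=0$ in $\PP^3$ in
characteristic $p\geq5$, with $L=\OO_X(1)$. On it the tangent plane section at
$x$ has the equation $\sum x_i^pz_i=\sum(x_i-z_i)^pz_i=0$, which vanishes to
order at least $p$ at $x$. Hence $\eps(L;2)\leq\frac{p+1}p<\frac12\sqrt{p+1}$,
which is \eqref{small} for $r=2$. Fibers computing this constant would be
lines, but a line on this surface has self-intersection $1-p<0$.
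\end{remark}

The Nagata--Biran conjecture predicts that $\eps(L;r)=\epsup(L;r)$ for ample
$L$ and all $r$ beyond a threshold depending on $X$ and $L$. A proof for
surfaces has been announced in \cite{OAI}. The following immediate consequence
of Theorem \ref{multi}, which is \cite[Corollary 4.4]{SS1}, gives a weaker
bound but requires no threshold.

\begin{corollary}
On a surface without fibrations over curves we have
$\eps(L;r)\geq\sqrt{(r-1)/r}\cdot\epsup(L;r)$ for every $r\geq2$.
\end{corollary}

\end{document}
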